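\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}

\title{Triangle Counting with Predictions in Adjacency List Streams:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Chen22} showed that, given an oracle that predicts heavy edges, one pass over an adjacency list stream and $\tO(\min(\eps^{-2}m^{2/3}/T^{1/3},\,\eps^{-1}m^{1/2}))$ space suffice to $(1\pm\eps)$-approximate the number $T$ of triangles in a graph with $m$ edges. Their proof sorts the edges into three classes, draws three samples, and tells two of the classes apart by a statistical test. We prove the theorem with one sample and one exact variance computation: the error of our estimator is a sum of orthogonal terms. The proof uses the same oracle, removes the logarithmic factors, and extends to noisy oracles in a few lines. With a retuned threshold it also lowers $\eps^{-2}$ to $\eps^{-4/3}$, and with no oracle it gives space $O(\eps^{-1}m/\sqrt T)$.
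\end{abstract}

\section{Introduction}

Estimating the number of triangles in a graph stream has been studied since the work of \citet{BKS02}. Most algorithms keep a random sample of the edges, and their main obstacle is an edge that lies in many triangles. Whether such a \emph{heavy} edge is sampled decides the fate of all its triangles at once, which inflates the variance.

One remedy, following work on other streaming problems \citep{Hsu19,Jiang20}, is to let a trained oracle point out the heavy edges. \citet{Chen22} proved that such an oracle improves on the one-pass bound of \citet{MVV16} in the adjacency list model. Their algorithm, however, still has to measure heaviness for itself. It tests each predicted edge against an auxiliary sample, and the outcome determines which of two estimators handles that edge.

This leads to the question: \textit{can a single estimator handle all the predicted edges, however heavy they are?} We show that it can, and that the theorem then follows from Chebyshev's inequality.

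\subsection{Our Results and Comparison to Previous Proofs}

The input is a simple graph $G=(V,E)$ with $n$ vertices, $m$ edges and $T\ge1$ triangles, and $\eps\in(0,1)$. As in \citet{Chen22}, the parameters are set using $m$ and a constant-factor estimate of $T$. Space is counted in words of $O(\log n)$ bits and does not include the oracle. Table~\ref{tab:results} lists the bounds. We do not treat the separate results of \citet{Chen22} on arbitrary order streams and value oracles.

\subsubsection{Perfect Oracle}

\paragraph{Adjacency List Model.}
The vertices arrive in an arbitrary order $<_s$, each followed by the list of its neighbors. We write a triangle as $(x,z,y)$ with $x<_s z<_s y$, and call $xy$ its \emph{long edge}. Let $R_e$ be the number of triangles whose long edge is $e$. A \emph{perfect oracle with threshold $\tau>0$} reports that $e$ is heavy if $R_e\ge\tau$, and light otherwise. We prove:

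\begin{restatable}{theorem}{mainthm}\label{thm:main}
Given a perfect oracle with threshold $\tau$, Algorithm~\ref{alg:main} makes one pass over an adjacency list stream and returns a value in $(1\pm\eps)T$ with probability at least $7/10$, using space
\[
O\!\left(1+\frac{m\tau}{\eps^2T}+\min\Big(\frac{T}{\tau},\frac{T}{\tau^2}\Big)\right).
\]
In particular, the better of the thresholds $\tau=\Theta(T^{2/3}/m^{1/3})$ and $\tau=\Theta(\eps T/\sqrt m)$ gives space
\[
O\big(\min(\eps^{-2}m^{2/3}/T^{1/3},\ \eps^{-1}m^{1/2})\big),
\]
and the threshold $\tau=\Theta((\eps T)^{2/3}/m^{1/3})$ gives space $O(\eps^{-4/3}m^{2/3}/T^{1/3})$.
\end{restatable}

The first two thresholds are the ones used by \citet{Chen22}, so Theorem~\ref{thm:main} contains their adjacency list theorem. Section~\ref{sec:overview} explains the idea, and Appendix~\ref{sec:proofs} has the pseudocode and the complete proof.

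\begin{table}[t]
\centering
\caption{One-pass space bounds for triangle counting in the adjacency list model.}
\label{tab:results}
\renewcommand\arraystretch{1.4}
\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Oracle} & \textbf{Previous Results} & \textbf{Our Results}\\ \hline
Perfect & $\tO(\min(\eps^{-2}m^{2/3}/T^{1/3},\,\eps^{-1}m^{1/2}))$ & $O(\min(\eps^{-4/3}m^{2/3}/T^{1/3},\,\eps^{-1}m^{1/2}))$\\
 & \citep{Chen22} & (Theorem~\ref{thm:main})\\ \hline
$K$-noisy & $\tO(\min(\eps^{-2}m^{2/3}/T^{1/3},\,K\eps^{-1}m^{1/2}))$ & $O(\min(\eps^{-4/3}m^{2/3}/T^{1/3},\,K\eps^{-1}m^{1/2}))$\\
 & \citep{Chen22} & (Theorem~\ref{thm:noisy})\\ \hline
None & $\tO(\eps^{-2}m/\sqrt T)$ \citep{MVV16} & $O(\eps^{-1}m/\sqrt T)$ (Corollary~\ref{cor:none})\\ \hline
\end{tabular}
\end{table}

The only earlier proof we know is the original one. It estimates light, medium and heavy edges from three different samples. It needs Chernoff bounds and a union bound over the edges to justify its test for heaviness, two variance bounds for the remaining classes, and a separate algorithm for small $T$. Our proof has no medium class, no test, no Chernoff or union bound over the edges, and one algorithm for all $T$. It relies on no earlier result beyond the inequalities of Markov and Chebyshev.

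\subsubsection{Noisy Oracles}

The same computation handles the noise model of \citet{Chen22}. Let $N_e$ be the number of all triangles that contain $e$.

\begin{definition}\label{def:noisy}
For $K\ge1$, a \emph{$K$-noisy oracle with threshold $\tau$} reports as heavy a random set $H\subseteq E$, independent of the coins of the algorithm, such that every edge $e$ satisfies
\[
\Pr[e\in H]\le KN_e/\tau\qquad\text{and}\qquad N_e\Pr[e\notin H]\le K\tau .
\]
\end{definition}

\begin{theorem}\label{thm:noisy}
Given a $K$-noisy oracle with threshold $\tau$, Algorithm~\ref{alg:main} with $1/(K\tau)$ in place of $1/\tau$ returns a value in $(1\pm\sqrt K\eps)T$ with probability at least $7/10$. Its space obeys the bounds of Theorem~\ref{thm:main}, with the terms $T/\tau$ and $\eps^{-1}m^{1/2}$ multiplied by $K$.
\end{theorem}

At the other extreme, one can discard the oracle and declare every edge heavy.

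\begin{corollary}\label{cor:none}
Without an oracle, one pass and $O(\eps^{-1}m/\sqrt T)$ space suffice to return a value in $(1\pm\eps)T$ with probability at least $7/10$.
\end{corollary}

Both statements are proved in Appendix~\ref{sec:variants}.

\paragraph{Related Works.}
With two passes and no oracle, \citet{KMPV19} achieve space $\tO(m/T^{2/3})$ in the adjacency list model, for constant $\eps$. \citet{BV24} give practical algorithms with predictions for arbitrary order streams. \citet{EGLM26} remove the need for an estimate of $T$ in random order streams by using more passes.

\paragraph{Ingredients from Prior Works.}
Charging a triangle to its long edge $xy$, computing $R_{xy}$ with a counter, and detecting the triangles of a heavy $xy$ through sampled edges $xz$ are all due to \citet{MVV16}. The oracle, and the idea of sampling predicted edges at a higher rate, are due to \citet{Chen22}. We weight sampled edges as in \citet{HT52}. Our correction term is an instance of the difference estimator of survey sampling \citep{CSW76}, known in a more general form as augmented inverse probability weighting \citep{RRZ94}. The orthogonality we use is that of the decomposition of \citet{Hoe48}. The closest algorithmic use we know is the debiasing protocol of \citet{GMRSW25} in communication complexity, which also adds two one-sided estimates and subtracts a joint one. Our contribution is to observe that an adjacency list stream lets one compute such an estimator for triangles, and that it makes the test for heaviness unnecessary.

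\paragraph{Preliminaries.}
We write $N(v)$ for the set of neighbors of $v$, and $H$ for the set of edges that the oracle reports as heavy. An edge appears in the lists of both its endpoints, and as in \citet{Chen22} the oracle may be queried at either appearance. The algorithm is given $T_0$ with $T_0\le T\le cT_0$ for a known constant $c$. Since $\sum_eR_e=T$, a perfect oracle satisfies
\begin{equation}\label{eq:oracle}
R_e\le\tau\ \text{ for all } e\notin H,\qquad\qquad |H|\le 3T/\tau .
\end{equation}
We use nothing else about it. As $R_e\le N_e$ and $\sum_eN_e=3T$, an oracle that tests $N_e\ge\tau$ also satisfies \eqref{eq:oracle}, and so serves equally well.

\section{Triangle Counting in the Adjacency List Model}\label{sec:overview}

We store each edge $e$ with some probability $p_e$ when its first endpoint arrives. Its weight $w_e$ is $1/p_e$ if it is stored and $0$ otherwise, so $\E[w_e]=1$. Light edges are sampled at a base rate $p$, and heavy edges at rate $p+1/\tau$.

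A triangle $(x,z,y)$ can be detected from either of its two edges at $x$. A stored $xy$ reveals it in the list of $z$, and a stored $xz$ reveals it in the list of $y$. If the long edge $xy$ is light, we credit the triangle with $w_{xy}$, as usual. All triangles with this long edge then have the same error, but there are at most $\tau$ of them. If $xy$ is heavy, we use both edges and credit the triangle with
\[
w_{xy}+w_{xz}-w_{xy}w_{xz}\;=\;1-(w_{xy}-1)(w_{xz}-1).
\]
The left side shows that the credit can be computed, because it vanishes unless one of the two edges is stored. The right side shows that the error is a product of two independent variables of mean zero. Two edges determine a triangle, so these errors are uncorrelated \emph{no matter how many triangles share an edge}. There is therefore no reason to find out how heavy $xy$ is.

In both cases a triangle adds at most $\tau/p$ to the variance. The factor $\tau$ comes from $R_{xy}\le\tau$ in the light case, and from the sampling rate of $xy$ in the heavy case. The total variance is at most $\tau T/p$, so $p\approx\tau/(\eps^2T)$ suffices.

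\appendix
\section{Proofs for Section~\ref{sec:overview}}\label{sec:proofs}

The algorithm cannot tell whether it is seeing an edge for the first time. It therefore samples both appearances independently, as ordered pairs. Only the first appearance will affect the output.

\begin{algorithm}[H]
\caption{Counting Triangles from a Single Weighted Sample}
\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} An adjacency list stream, $\eps$, $T_0$, and an oracle with threshold $\tau$.
\STATE \textbf{Output:} An estimate $A$ of $T$.
\STATE Let $p=10\tau/(\eps^2T_0)$. Let $p_e=\min(1,p)$ for light $e$, and $p_e=\min(1,p+1/\tau)$ for heavy $e$.
\STATE Set $A\gets0$ and $S\gets\emptyset$. A pair $(a,b)$ that is not in $S$ has weight $w_{ab}=0$.
\FOR{each vertex $v$, in stream order}
  \FOR{each $(a,b)\in S$ with $a\ne v$}
    \IF{$b=v$}
      \STATE $A\gets A+w_{ab}C_{ab}$, and mark $(a,b)$.
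    \ELSIF{$a,b\in N(v)$}
      \STATE $C_{ab}\gets C_{ab}+1$.
      \STATE \textbf{if} $(a,b)$ is marked and $av$ is heavy \textbf{then} $A\gets A+w_{ab}(1-w_{av})$.
    \ENDIF
  \ENDFOR
  \FOR{each $u\in N(v)$}
    \STATE With probability $p_{vu}$, add $(v,u)$ to $S$, unmarked, with $w_{vu}=1/p_{vu}$ and $C_{vu}=0$.
  \ENDFOR
\ENDFOR
\STATE \textbf{return} $A$.
\end{algorithmic}
\end{algorithm}

\begin{remark}\label{rem:space}
The list $N(v)$ is never stored. As it passes, line 13 is applied to each entry, and each older pair $(a,b)\in S$ records three bits: whether $a$ appeared, whether $b$ appeared, and the oracle's answer on $av$ if $a$ appeared. Lines 6--11 run when the list ends. So the space is $O(1+|S|)$ words.\footnote{For exact arithmetic, round $\max(p_e,1/m)$ up to a power of two. All stored numbers are then integers of $O(\log n)$ bits. This can only lower the variance in Lemma~\ref{lem:variance}, and it raises $\E|S|$ to at most $2\,\E|S|+4$.}
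\end{remark}

For an edge $e=xy$ with $x<_sy$, let $w_e$ be the weight of the pair $(x,y)$. These weights are independent, with mean $1$ and variance $\sigma_e:=1/p_e-1$. Let $\Delta_H$ be the set of triangles whose long edge is in $H$. The two lemmas below hold for every fixed set $H$.

\begin{lemma}\label{lem:output}
Algorithm~\ref{alg:main} returns
$\displaystyle A=\sum_{e\in E}R_ew_e+\sum_{(x,z,y)\in\Delta_H}w_{xz}(1-w_{xy})$.
\end{lemma}

\begin{proof}
A stored pair $(a,b)$ with $b<_sa$ never reaches line 8, so it is never marked and adds nothing. Consider a stored pair with $a<_sb$. When $b$ arrives, $C_{ab}$ has counted the common neighbors of $a$ and $b$ that arrived between them, so line 8 adds $R_{ab}w_{ab}$. After that, line 11 adds $w_{ab}(1-w_{av})$ once for each triangle $(a,b,v)\in\Delta_H$. A pair that was not stored has weight $0$, so the corresponding terms vanish.
\end{proof}

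\begin{lemma}\label{lem:variance}
$\displaystyle \E[(A-T)^2]=\sum_{e\notin H}R_e^2\,\sigma_e+\sum_{(x,z,y)\in\Delta_H}\sigma_{xy}\,\sigma_{xz}$.
\end{lemma}

\begin{proof}
Let $\delta_e=w_e-1$. By Lemma~\ref{lem:output} and $T=\sum_eR_e$,
\[
A-T\;=\;\sum_{e\in E}R_e\delta_e-\sum_{(x,z,y)\in\Delta_H}(1+\delta_{xz})\,\delta_{xy}
\;=\;\sum_{e\notin H}R_e\delta_e-\sum_{(x,z,y)\in\Delta_H}\delta_{xy}\,\delta_{xz},
\]
where the second equality holds because each $e\in H$ is the long edge of exactly $R_e$ triangles of $\Delta_H$. Each term on the right is a multiple of $\prod_{e\in F}\delta_e$ for a set $F$ of one or two edges. Different terms have different sets $F$, since two edges lie in at most one common triangle. Hence the product of two different terms contains some $\delta_e$ to the first power. As the $\delta_e$ are independent with mean zero, this product has expectation zero. Only the squares remain, and $\E[\delta_e^2]=\sigma_e$.
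\end{proof}

We now restate and prove Theorem~\ref{thm:main}.

\mainthm*

\begin{proof}
By the choice of $p_e$, we have $\sigma_e\le1/p$ for every edge and $\sigma_e\le\tau$ for every heavy edge. Light edges have $R_e\le\tau$ by \eqref{eq:oracle}. So Lemma~\ref{lem:variance} gives
\begin{equation}\label{eq:var}
\E[(A-T)^2]\;\le\;\frac{\tau}{p}\Big(\sum_{e\notin H}R_e+|\Delta_H|\Big)\;=\;\frac{\tau T}{p}\;\le\;\frac{\eps^2T^2}{10}.
\end{equation}
By Chebyshev's inequality, $|A-T|>\eps T$ with probability at most $1/10$.

Each edge appears twice in the stream, so by \eqref{eq:oracle},
\begin{equation}\label{eq:space}
\E|S|\;=\;2\sum_{e\in E}p_e\;\le\;2mp+2|H|\min\Big(1,\frac1\tau\Big)\;\le\;2mp+6cT_0\min\Big(\frac1\tau,\frac1{\tau^2}\Big).
\end{equation}
We abort if $|S|$ exceeds ten times the right side. By Markov's inequality this happens with probability at most $1/10$. The algorithm thus succeeds with probability at least $8/10$, and by Remark~\ref{rem:space} it always stays within the general space bound.

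It remains to substitute the three thresholds. Up to constant factors:
\begin{itemize}
\item $\tau=T^{2/3}/m^{1/3}$ gives $m\tau/(\eps^2T)=\eps^{-2}m^{2/3}/T^{1/3}$ and $T/\tau^2=m^{2/3}/T^{1/3}$.
\item $\tau=\eps T/\sqrt m$ gives $m\tau/(\eps^2T)=T/\tau=\eps^{-1}m^{1/2}$.
\item $\tau=(\eps T)^{2/3}/m^{1/3}$ gives $m\tau/(\eps^2T)=T/\tau^2=\eps^{-4/3}m^{2/3}/T^{1/3}$.
\end{itemize}
Since $T\le m^2$, each of these bounds absorbs the additive $1$.
\end{proof}

\subsection{Noisy Oracles and No Oracle}\label{sec:variants}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
Heavy edges now have $\sigma_e\le K\tau$. Definition~\ref{def:noisy} and $R_e\le N_e$ give $R_e^2\Pr[e\notin H]\le K\tau R_e$. Applying Lemma~\ref{lem:variance} for each fixed $H$ and averaging over $H$,
\[
\E[(A-T)^2]\;\le\;\frac1p\sum_{e\in E}R_e^2\Pr[e\notin H]+\frac{K\tau T}{p}\;\le\;\frac{2K\tau T}{p}\;\le\;\frac{K\eps^2T^2}{5}.
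\]
So $|A-T|>\sqrt K\eps T$ with probability at most $1/5$. Also $\E|H|\le\sum_eKN_e/\tau=3KT/\tau$, and as in \eqref{eq:space},
\[
\E|S|\;\le\;2mp+2\,\E|H|\min\Big(1,\frac1{K\tau}\Big)\;\le\;2mp+6cT_0\min\Big(\frac K\tau,\frac1{\tau^2}\Big).
\]
Aborting at ten times this bound adds $1/10$ to the failure probability. The thresholds are substituted as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:none}]
Run Algorithm~\ref{alg:main} with $H=E$ and $\tau=\eps\sqrt{T_0}$. There are no light edges, so \eqref{eq:var} holds. Every edge has $p_e\le p+1/\tau=11/(\eps\sqrt{T_0})$, so $\E|S|\le22m/(\eps\sqrt{T_0})$. Abort at ten times this bound, as before.
\end{proof}

\end{document}
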